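\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
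\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The local-global principle for stacky curves, up to two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a stacky curve of genus $3/4$ over $\Z$ that is everywhere locally soluble but has no $\Z[1/\ell]$-point for any prime $\ell$. Nothing worse happens below genus~$1$: over any ring of $S$-integers in a global field, a locally soluble stacky curve with separable punctures acquires an integral point after inverting one prime if its genus is less than $3/4$, and two primes if its genus is less than~$1$. For stacky lines of arbitrary genus $g \ge 1/2$ over a number field, with rational stacky points and punctures, we prove the sharp bound $\lfloor 4g \rfloor - 1$.
\end{abstract}

\maketitle

\section{Introduction}

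Fix a global field $k$ and a finite nonempty set $S$ of places that includes the archimedean ones. For a finite set $T \supseteq S$, write $\calO_T$ for the ring of $T$-integers, and put $\calO = \calO_S$. Call a stacky curve $\calX$ over $\calO$ \defi{locally soluble} if it has a point over the completion $\calO_v$ for each $v \notin S$, and over $k_v$ for each $v \in S$. (Section~\ref{S:curves} has the definitions.)

Bhargava and Poonen \cite{BP} proved that a locally soluble stacky curve of genus less than $1/2$ has an $\calO$-point, and they gave a counterexample of genus $1/2$ over $\Z$. For rational points on ordinary curves, the threshold is genus~$1$. Between the two thresholds the generic fiber still has rational points, so an integral point appears once finitely many primes are inverted. How many are needed? Define
\[
	\rho(\calX) := \min \{ \#(T-S) : T \supseteq S \textup{ and } \calX(\calO_T) \ne \emptyset \}.
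\]
The local-global principle asserts that $\rho(\calX)=0$ for locally soluble $\calX$. When it fails, one might expect $\rho(\calX)$ to grow with the number of bad fibers of $\calX$, or with the class group of $\calO$. We show that below genus~$1$ it is bounded absolutely, and we find the best bounds.

We begin with an example in which one prime is not enough.

\begin{theorem}
\label{T:example}
Let $\calY := \Proj \Z[x,y,z]/(205x^2+377y^2-629z^2)$. Let $\mu_2 \times \mu_2$ act on $\calY$ by scaling $x$ and $y$, and let $\calX := [\calY/(\mu_2 \times \mu_2)]$. Then
\begin{enumerate}[\upshape (a)]
\item $\calX$ has genus $3/4$;
\item $\calX$ is locally soluble;
\item $\calX(\Z[1/\ell]) = \emptyset$ for every prime $\ell$.
\end{enumerate}
\end{theorem}

Our main theorem says that no such example has smaller genus, and that two primes suffice all the way up to genus~$1$. It allows wild stabilizers, and it imposes no condition on the closed fibers.

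\begin{theorem}
\label{T:main}
Let $\calX$ be a locally soluble stacky curve over $\calO$ of genus $g<1$. If $\Char k>0$, assume that the punctures of $\calX_k$, if there are any, are separable over $k$. Then $\rho(\calX) \le 2$. If $g<3/4$ or $\Char k=2$, then $\rho(\calX) \le 1$. The inverted primes can be chosen outside any given finite set.
\end{theorem}

At genus~$1$ there is no bound, since a curve of genus~$1$ can have points everywhere locally and no rational point. So over $\Z$, the smallest genus of a locally soluble stacky curve with $\rho(\calX)>r$ is
\[
	1/2 \textup{ for } r=0, \qquad 3/4 \textup{ for } r=1, \qquad 1 \textup{ for every } r \ge 2.
\]
The case $r=0$ is the result of \cite{BP}.

\begin{remark}
The closest earlier result is that of Santens \cite[Theorem~1.1]{San}. For tame proper generic fibers of genus less than~$1$, he shows that finite descent is the only obstruction to strong approximation, and that the Brauer--Manin obstruction suffices if the geometric fundamental group is abelian. This is a criterion for $\rho(\calX)=0$, whereas Theorem~\ref{T:main} assumes nothing beyond local solubility. See also \cite{Chr} for strong approximation below genus $1/2$, and \cite{DG,WL,DKK} for further curves with $\rho(\calX)>0$.
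\end{remark}

\begin{remark}
Let $A,B,C$ be nonzero integers, and let $p,q,r \ge 2$ satisfy $1/p+1/q+1/r>1$. Suppose that $Ax^p+By^q=Cz^r$ has a nonzero real solution and a primitive solution in every $\Z_\ell$. It need not have a primitive solution in $\Z$; see \cite[Section~8]{DG}, and \cite{Dah} for the exponents $(2,3,5)$. Theorem~\ref{T:main}, applied to the quotient of the punctured surface by $\G_m$, shows that it has a nonzero integer solution for which $\gcd(x,y,z)$ has at most two distinct prime factors.
\end{remark}

The values $0,1,2$ begin a pattern that continues in higher genus, provided that the coarse space remains rational. Call $\calX$ \defi{split} if the coarse space of $\calX_k$ is an open subscheme of $\PP^1_k$, and all punctures and stacky points lie at $k$-points of $\PP^1_k$.

\begin{theorem}
\label{T:split}
\hfill
\begin{enumerate}[\upshape (a)]
\item If $k$ is a number field, then every split locally soluble stacky curve $\calX$ over $\calO$ of genus $g \ge 1/2$ satisfies $\rho(\calX) \le \lfloor 4g \rfloor -1$.
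\item If $\Char k \ne 2$, then for every integer $n \ge 3$ there is a proper split locally soluble stacky curve $\calX$ over $\calO$ of genus $n/4$ with $\rho(\calX) \ge n-1$.
\end{enumerate}
\end{theorem}

We expect (a) to hold whenever the coarse space has genus~$0$. For nonsplit curves with $g \ge 1$ we have not proved this; see Remark~\ref{R:Schinzel}.

\begin{remark}
The proofs construct points at which certain binary forms are primes times perfect powers. Bary-Soroker and Schlank \cite{BSS} use prime values of forms in a similar way to limit ramification in specializations of Galois covers, and Byeon and Lee \cite{BL} use a Goldbach-type theorem to construct class groups of fields with two ramified primes. For Theorem~\ref{T:split}(a) we need quadratic patterns of primes in number fields. We obtain them from Kai's uniformity theorem \cite{Kai2}, following the strategy used over $\Q$ by Tao and Ziegler \cite{TZ} and by Matthiesen, Ter\"av\"ainen, and Wang \cite{MTW}.
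\end{remark}

\section{Stacky curves}
\label{S:curves}

We use the conventions of \cite[Sections 2 and~3]{BP}. Thus an algebraic stack $X$ over $k$ is a \defi{stacky curve} if $X_\kbar$ is Deligne--Mumford, smooth, separated, irreducible, of dimension~$1$, and generically a scheme. A \defi{stacky curve over $\calO$} is a separated algebraic stack of finite type over $\calO$ whose generic fiber is a stacky curve.

Let $C$ be the regular projective curve containing the coarse space of $X$ as a dense open subscheme. The points of the complement are the \defi{punctures}. When they have separable residue fields, as we assume outside Remark~\ref{R:inseparable}, the curve $C$ is smooth. A point of $C$ is \defi{stacky} if the geometric stabilizer $G$ above it is nontrivial. It is then \defi{wild} if $\Char k$ divides $|G|$, and \defi{tame} otherwise. Punctures and stacky points are called \defi{special}. The genus $g$ and Euler characteristic $\chi$ of $X$ are given by
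\[
	\chi = 2-2g = 2-2g(C) - \sum_{P \in C(\kbar) \textup{ special}} \delta_P.
\]
Here $\delta_P=1$ at a puncture, and $\delta_P = \sum_{i \ge 0} (|G_i|-1)/|G|$ at a stacky point with ramification groups $G_i$. In particular $\delta_P \ge 1/2$ always, and $\delta_P = 1-1/|G|$ at a tame point.

\begin{lemma}
\label{L:list}
Suppose that $g<1$ and that $X(k_v) \ne \emptyset$ for all $v$. Then $C \simeq \PP^1_k$, every special point is separable over $k$, and one of the following holds.
\begin{enumerate}[\upshape (i)]
\item There are at most two geometric special points.
\item There are exactly three. They are tame, with stabilizers of orders $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, or $(2,3,5)$. In this case $g \ge 3/4$ and $\Char k \ne 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g(C)=0$ and $\sum \delta_P<2$. The conic $C$ has points everywhere locally, so it is $\PP^1_k$.

We claim that a wild point $P$ of inseparable degree $i$ has $\delta_P \ge i$. We may pass to a separable closure of $k$, so that $\deg P=i$. \'Etale locally near $P$, we have $X=[V/G]$, where $V$ is a smooth curve and $f \colon V \to V/G$ has a single point above $P$ \cite[Theorem~11.3.1]{Ols}. Since $\Char k$ divides $|G|$, either it divides the ramification index or the residue extension is inseparable. By Dedekind's theorem, the different is then at least $f^*P$, which has degree $|G|\,i$. Computed over $\kbar$, the degree of the different above $P$ is $|G|\,\delta_P$. This proves the claim.

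Hence wild points are separable. Tame points are separable by \cite[Lemma~7]{BP}. If there are at least three geometric special points, then there are exactly three and each has $\delta_P<1$. So they are tame, and the reciprocals of their orders have sum greater than~$1$. This gives~(ii).
\end{proof}

\begin{remark}
\label{R:inseparable}
The hypothesis on punctures in Theorem~\ref{T:main} cannot be dropped. For $p \ge 3$, the affine curve $y^p = x+tx^p$ over $\F_p(t)$ is a form of $\Aff^1$, so it has genus $1/2$ in the sense of \cite{BP}. It has only finitely many rational points \cite[VI.3.1]{Oes}. Imposing, at each of $r+1$ primes, a soluble congruence condition that excludes all of them gives a locally soluble model with $\rho>r$.
\end{remark}

\section{Marked lines}

A \defi{marked line} is a finite set of separable closed points $P$ of $\PP^1_k$, each with a weight $e_P \in \{2,3,\ldots\} \cup \{\infty\}$. Choose an irreducible binary form $F_P$ vanishing at $P$. Let $v \notin S$, and write $x \in \PP^1(k_v)$ as $(a:b)$ with $\min(v(a),v(b))=0$. Call $x$ \defi{admissible at $v$} if each $F_P(a,b)$ is nonzero and has valuation divisible by $e_P$. For $e_P=\infty$, this means that $F_P(a,b)$ is a unit.

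Say that the marked line has \defi{defect at most $r$} if the following holds for every sufficiently large finite set $T \supseteq S$:
\begin{quote}
For all nonempty open sets $\Omega_v \subseteq \PP^1(k_v)$, where $v \in T-S$, some $x \in \PP^1(k)$ lies in every $\Omega_v$ and is admissible at all but at most $r$ of the places outside $T$.
\end{quote}
This property does not depend on the coordinates or on the forms $F_P$. It is preserved if we delete a marked point or replace a weight $\infty$ by a finite weight.

A stacky curve with $C \simeq \PP^1_k$ and with separable special points determines a marked line: give each tame point the order of its stabilizer, and give punctures and wild points the weight~$\infty$.

\begin{proposition}
\label{P:reduction}
If $\calX$ is locally soluble and the marked line of $X=\calX_k$ has defect at most $r$, then $\rho(\calX) \le r$. The inverted primes can be chosen outside any given finite set.
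\end{proposition}

\begin{proof}
Let $U \subseteq \PP^1_k$ be the complement of the special points, viewed as an open substack of $X$. Call $x \in U(k)$ \defi{$v$-integral} if it extends to a point of $\calX$ over the henselization $\calO_{v,h}$ of $\calO$ at $v$. We use two facts from \cite[Section~7]{BP}.
\begin{enumerate}[\upshape (1)]
\item If $\calX(\calO_v) \ne \emptyset$, then there is a nonempty open set $\Omega_v \subseteq U(k_v)$ whose $k$-points are all $v$-integral.
\item If $x$ is $v$-integral for all $v$ outside a finite set $S' \supseteq S$, then $x$ extends to a point of $\calX(\calO_{S'})$.
\end{enumerate}
Fact~(2) is \cite[Lemma~13]{BP}. Fact~(1) is proved there for $U=\Aff^1$, by an argument valid for any dense open subscheme. One lifts the given point to a smooth cover \cite[Proposition~9]{BP}, moves it to an $\calO_{v,h}$-point lying generically above $U$ \cite[Propositions 11 and~12]{BP}, and uses that smooth maps are open on points.

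Away from the wild points, $X$ is the root stack of its coarse space along the tame points \cite[Lemma~5.3.10]{VZB}. This identification spreads out. So for large $T$, the stack $\calX_{\calO_T}$ receives a morphism, equal to the identity on $U$, from the stack obtained from $\PP^1_{\calO_T}$ by removing $F_P=0$ when $e_P=\infty$ and taking the $e_P$th root of $F_P=0$ otherwise. Hence a point of $U(k)$ that is admissible at a place $v \notin T$ is $v$-integral. Apply the definition of defect to the sets $\Omega_v$ from~(1), and then apply~(2). The inverted primes lie outside $T$, which may be taken as large as we like.
\end{proof}

\section{Proof of Theorem~\ref{T:example}: one prime is not enough}

(a)
The group has order~$4$ and acts faithfully on the conic $\calY_\Q$. So $\chi(\calX)=2/4$, and $g=3/4$.

\medskip

(b)
Put $(A_1,A_2,A_3) := (205,377,629) = (5 \cdot 41,\ 13 \cdot 29,\ 17 \cdot 37)$. Over a principal ideal domain $R$, the $\mu_2$-torsors are classified by $R^\times/R^{\times 2}$. Hence $\calX(R) \ne \emptyset$ if and only if, for some $u_1,u_2,u_3 \in R^\times$, the equation
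\begin{equation}
\label{E:twist}
	u_1A_1x_1^2+u_2A_2x_2^2+u_3A_3x_3^2=0
\end{equation}
has a nonzero solution over the fraction field of $R$. If $R$ is $\Z_\ell$ or $\R$, then two of the coefficients, say $A_j$ and $A_{j'}$, are units. Take $u_j=A_{j'}$, $u_{j'}=-A_j$, and $x_j=x_{j'}=1$, and set the third variable to~$0$.

\medskip

(c)
Let $\{i,j,j'\}=\{1,2,3\}$, and let $p$ be a prime factor of $A_i$. Then $p \equiv 1 \pmod 4$, and $A_jA_{j'}$ is a nonsquare modulo $p$:
\[
\begin{array}{c|cccccc}
	p & 5 & 41 & 13 & 29 & 17 & 37 \\ \hline
	A_jA_{j'} \bmod p & 3 & 30 & 11 & 11 & 3 & 29
\end{array}
\]
Let $u_1,u_2,u_3 \in \Z[1/\ell]^\times$. Two of them, say $u_j$ and $u_{j'}$, have $\ell$-adic valuations of the same parity, so $u_ju_{j'}$ is a square up to sign. Let $i$ be the third index, and choose $p \mid A_i$ with $p \ne \ell$. Then $u_iA_i$ has $p$-adic valuation~$1$, and $-u_ju_{j'}A_jA_{j'}$ is a nonsquare unit of $\Z_p$. Therefore \eqref{E:twist} has no nonzero solution over $\Q_p$. \qed

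\section{Prime elements}

We need Dirichlet's theorem in the following form.

\begin{lemma}
\label{L:Dirichlet}
Let $E/k$ be a finite separable extension, and let $T \supseteq S$ be finite. For $v \in T$, put $E_v := E \otimes_k k_v$, let $z_v \in E_v^\times$, and let $H_v$ be an open subgroup of $E_v^\times$, of finite index if $v \in S$. Then the ring of $T$-integers of $E$ has a prime element $\pi$, of residue degree~$1$ over $k$, such that $\pi \in z_vH_v$ for all $v \in T$.
\end{lemma}

\begin{proof}
The groups $H_v$ and the local units outside $T$ generate an open subgroup of the id\`ele class group of $E$. It has finite index because $S \ne \emptyset$. By class field theory and the Chebotarev density theorem, the primes whose uniformizers lie in the coset of $(z_v)^{-1}$ have positive Dirichlet density. Each has a generator of the required kind, and those of residue degree greater than~$1$ have density~$0$.
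\end{proof}

The rest of this section proves the following statement, by solving $\pi_1+\pi_2=y^2$ with the circle method.

\begin{proposition}
\label{P:Goldbach}
Suppose that $\Char k \ne 2$. The marked line with weight $2$ at $\infty$ and weight $\infty$ at $0$ and $1$ has defect at most~$2$.
\end{proposition}

Take $T$ so large that $R := \calO_T$ is a principal ideal domain containing $1/2$. It is a lattice in $K := \prod_{v \in T} k_v$. Choose a character $\psi$ of $K$ such that the pairing $\psi(\alpha z)$ makes $K$ self-dual and makes $R$ its own annihilator. Normalize Haar measure by $\vol(K/R)=1$, and put $\widehat{\Phi}(\beta) := \int \Phi(z)\psi(\beta z)\,dz$. A \defi{bump function} is a nonnegative Schwartz--Bruhat function with compact support in $K^\times$.

Let $|\cdot|_v$ be the normalized absolute values. Put $|z| := \prod_{v \in T} |z|_v$, and let $B(Z)$ be the set of $z \in K$ with $|z|_v \le Z$ for all $v \in T$. A nonzero $z \in R$ has $|z| = \Nm(zR) \ge 1$. We use repeatedly the standard bound
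\begin{equation}
\label{E:count}
	\#(R \cap zB(1)) \ll 1+|z| \qquad (z \in K^\times).
\end{equation}

Our large parameter is an element $\tau \in K^\times$. For a number field, its archimedean components all equal one large real number. For a function field, its component at one fixed place of $S$ is large. All other components are~$1$. Put $H := |\tau|$ and $L := \log H$.

\begin{lemma}
\label{L:major}
Fix a bump function $\phi$ and constants $A,D>0$. Let $\Phi(z) = \phi(z)\psi(\beta z^j)$, where $j \in \{1,2\}$ and $\beta \in B(L^D)$. Let $a \in R$, and let $\fq \subseteq R$ be an ideal of norm at most $L^D$. Then
\[
	\sum_{y \equiv a \bmod \fq} \Phi(y/\tau) = \frac{H}{\Nm \fq} \int \Phi + O(HL^{-A}).
\]
If $a$ is prime to $\fq$, then the sum over prime elements $\pi$ of $R$ satisfies
\[
	\sum_{\pi \equiv a \bmod \fq} \Phi(\pi/\tau^2) \log|\pi| = \frac{\kappa H^2}{\varphi(\fq)} \int \Phi + O(H^2L^{-A}),
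\]
where $\varphi$ is Euler's function and $\kappa>0$ depends only on $k$ and $T$.
\end{lemma}

\begin{proof}
The archimedean first derivatives of $\Phi$ are at most $L^{O(1)}$, and $\Phi$ is constant on nonarchimedean balls of radius $L^{-O(1)}$. So, up to a uniform error $O(L^{-A-1})$ on a fixed compact set, $\Phi$ is a bounded combination of $L^{O(1)}$ indicator functions of boxes. Here a box is a product of an archimedean cube and of nonarchimedean balls that avoid~$0$ and have radius $L^{-O(1)}$. It suffices to treat one box, with $A$ arbitrary. The first formula is then a lattice point count, or a case of the Riemann--Roch theorem.

For the second formula, the balls and the congruence modulo $\fq$ prescribe the valuations of $\pi$ at the nonarchimedean places of $T$, together with an invertible residue class to a modulus $\fm$ of norm $L^{O(1)}$.

Suppose that $k$ is a number field of degree $d$. The valuations define a fractional ideal $\fa$ of its ring of integers, lying in a fixed finite set. Mitsui's theorem \cite{Mit} (see also \cite{Kai1}) concerns the $\pi$ with $\pi\fa^{-1}$ prime that lie in a given generating class of $\fa/\fm\fa$ and in a convex subset $\mathcal{C}$ of the ball of radius $Y$ in $k \otimes \R$. For $\Nm\fm \le (\log Y)^{O(1)}$, it states that
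\[
	\sum_\pi \log \Nm(\pi\fa^{-1}) = \frac{\kappa_0 \vol \mathcal{C}}{\Nm\fa\ \varphi(\fm)} + O\bigl(Y^d e^{-c\sqrt{\log Y}}\bigr),
\]
where $c>0$, and $\kappa_0>0$ depends only on $k$. We apply it with $Y^d \asymp H^2$.

Suppose that $k$ is a function field with constant field $\F_q$ and class number $h$. The $\pi$ in question correspond bijectively to the primes in one ray class modulo $\fm$. These have a fixed degree $n$, with $q^n=|\pi| \asymp H^2$. By the Riemann hypothesis for ray class $L$-functions \cite[Chapter~9]{Ros}, their number multiplied by $n$ is
\[
	\frac{(q-1)\,q^n}{h\,\varphi(\fm)} + O(q^{n/2} \deg \fm).
\]
In both cases the main term is a fixed constant times $H^2\vol(\textup{box})/\varphi(\fq)$.
\end{proof}

Fix a bump function $\phi_0$, and put $W(\alpha) := \sum_{y \in R} \phi_0(y/\tau)\psi(-\alpha y^2)$. The \defi{denominator} of $\xi \in k$ is the ideal $\{q \in R : q\xi \in R\}$.

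\begin{lemma}
\label{L:minor}
There is a constant $D$ with the following property. If $H$ is large and $|W(\alpha)| \ge HL^{-3}$, then $\alpha = \xi+\beta/\tau^2$, where $\beta \in B(L^D)$ and the denominator of $\xi \in k$ has norm at most $L^D$.
\end{lemma}

\begin{proof}
Put $\Phi_h(z) := \phi_0(z)\phi_0(z+h/\tau)$. This vanishes unless $h \in \tau B(c)$, for a constant $c$. Squaring and applying Poisson summation gives
\[
	|W(\alpha)|^2 \le H \sum_{h \in R \cap \tau B(c)} \ \sum_{m \in R} \bigl|\widehat{\Phi}_h(\tau(2\alpha h-m))\bigr|.
\]
The functions $\widehat{\Phi}_h$ are bounded and rapidly decreasing, uniformly in $h$, and the lattices $\tau R$ are uniformly discrete. So the terms with argument outside $B(L)$ contribute $O(H^2L^{-7})$. Hence
\[
	\calM := \{(h,m) \in R^2 : h \in \tau B(c), \ 2\alpha h-m \in \tau^{-1}B(L)\}
\]
has $\gg HL^{-6}$ elements. In $\calM$, the element $h$ determines $m$, because $R \cap \tau^{-1}B(4L)=\{0\}$.

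The set $\tau B(c)$ is covered by $O(HL^{-7})$ translates of $B(L^7)$. Subtracting two elements of $\calM$ whose first coordinates lie in the same translate gives $(q,a) \in R^2$ with
\[
	0 \ne q \in B(4L^7), \qquad 2\alpha q-a \in \tau^{-1}B(4L).
\]
For $(h,m) \in \calM$, the element $ah-qm = q(2\alpha h-m)-h(2\alpha q-a)$ lies in $R \cap B(L^9)$, so it takes only $L^{O(1)}$ values. Take the pairs giving the most frequent value, and subtract one of them from all. With $\gamma := 2\alpha-a/q$, we obtain $HL^{-O(1)}$ elements $h \in R \cap \tau B(4c)$ such that $h\gamma \in \tau^{-1}B(4L)$.

Let $v \in T$. By \eqref{E:count}, only $O(1+\epsilon H)$ of these elements satisfy $|h|_v \le \epsilon|\tau|_v$. So one of them has $|h|_v \ge L^{-O(1)}|\tau|_v$, which gives $|\gamma|_v \le L^{O(1)}|\tau|_v^{-2}$. Take $\xi=a/(2q)$ and $\beta=\tau^2\gamma/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Goldbach}]
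Choose $x_v \in k_v-\{0,1\}$ for $v \in T$, with $x_v \in \Omega_v$ if $v \notin S$. Choose bump functions $\phi_0$, $\phi_1$, $\phi_2$ that are positive at $1$, $(x_v)$, $(1-x_v)$, respectively, and supported very near these points. For $i=1,2$, put $V_i(\alpha) := \sum_\pi \phi_i(\pi/\tau^2)\psi(\alpha\pi)\log|\pi|$. Then
\[
	I := \int_{K/R} V_1(\alpha)V_2(\alpha)W(\alpha)\,d\alpha
\]
is a weighted count of solutions to $\pi_1+\pi_2=y^2$. For each solution counted, $x=\pi_1/y^2$ lies in every $\Omega_v$ and is admissible at every $v \notin T$ not dividing $\pi_1\pi_2$. So it suffices to prove that $I>0$.

Let the major arcs be the images in $K/R$ of the sets $\xi+\tau^{-2}B(L^D)$ from Lemma~\ref{L:minor}, for $\xi \in k/R$. A nonzero $\eta \in k$ whose denominator has norm at most $L^{2D}$ satisfies $|\eta| \ge L^{-2D}$, so for large $H$ these sets embed disjointly. Their total measure is $L^{O(1)}H^{-2}$. Parseval's identity and \eqref{E:count} give $\int |V_i|^2 \ll H^2L^2$. Hence the complement of the major arcs contributes $O(H^3/L)$ to $I$.

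Let $\alpha=\xi+\beta/\tau^2$ lie on a major arc, and let $\fq$ be the denominator of $\xi$. Summing Lemma~\ref{L:major} over residue classes gives, for every $A$,
\begin{align*}
	V_i(\alpha) &= \kappa H^2 \frac{\mu(\fq)}{\varphi(\fq)}\, \widehat{\phi}_i(\beta) + O(H^2L^{-A}), \\
	W(\alpha) &= H\, \sigma(\xi) \int \phi_0(z)\psi(-\beta z^2)\,dz + O(HL^{-A}),
\end{align*}
where $\mu$ is the M\"obius function and $\sigma(\xi)$ is the average of $\psi(-\xi y^2)$ over $y \in R/\fq$. The sum of $\sigma(\xi)$ over the $\xi \in k/R$ with denominator $\fq$ is multiplicative in $\fq$. For a prime $\fp$ it equals $\#\{y \in R/\fp : y^2=0\}-1=0$. So only $\fq=R$ contributes to the main term. Since the $\widehat{\phi}_i$ decrease rapidly, we may extend the integral over $\beta$ to all of $K$. Fourier inversion then gives
\[
	I = \kappa^2H^3 \int \phi_0(z)\,(\phi_1 * \phi_2)(z^2)\,dz + o(H^3).
\]
The integrand is nonnegative and is positive at $z=1$. Thus $I>0$ for large $H$.
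\end{proof}

\section{Proof of Theorem~\ref{T:main}}

If a marked point $P$ has degree greater than~$1$, we write its residue field as $E=k(\theta)$, where $\theta$ is its coordinate, and we take $F_P(a,b)=\Nm_{E/k}(a-b\theta)$. Let $T$ be so large that $\calO_T[\theta]$ is finite \'etale over $\calO_T$, and that $2 \in \calO_T^\times$ if $\Char k \ne 2$. For each $v \in T$, choose $x_v \in k_v$ with $x_v-\theta \in E_v^\times$, and with $x_v \in \Omega_v$ if $v \notin S$.

For $v \notin T$, call $\beta \in E_v$ \defi{primitive} if it lies in $\calO_v[\theta]$ and is nonzero modulo $v$. The reduction of $\calO_v[\theta]$ has no nonzero nilpotents, so powers of primitive elements are primitive. Thus, for $\pi,\beta \in E^\times$ with $\pi$ a unit above $v$ and $\beta$ primitive at $v$,
\begin{equation}
\label{E:primitive}
	\pi\beta^e=a-b\theta \quad \Longrightarrow \quad \min(v(a),v(b))=0 \ \textup{ and } \ e \mid v(F_P(a,b)).
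\end{equation}

\begin{lemma}
\label{L:two}
A marked line with at most two geometric points has defect at most~$1$.
\end{lemma}

\begin{proof}
If the points are rational, we may assume that they are among $0$ and $\infty$. Take $x$ to be a prime element of $\calO_T$ lying in every $\Omega_v$, by Lemma~\ref{L:Dirichlet}. Otherwise there is one point $P$, of degree~$2$. Lemma~\ref{L:Dirichlet} gives a prime element $a-b\theta$ of $\calO_T[\theta]$ close to $x_v-\theta$ for $v \in T-S$. Its norm is divisible by only one prime outside $T$, so $x=(a:b)$ works.
\end{proof}

\begin{lemma}
\label{L:cubic}
If $\Char k \ne 2$, then a marked line consisting of one point of degree $3$ and weight $2$ has defect at most~$1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Dirichlet}, there is a prime element $\pi$ of $\calO_T[\theta]$ such that for each $v \in T$ we have $\pi\beta_v^2=x_v-\theta$ for some $\beta_v \in E_v^\times$. Let $v_1$ be the place of $k$ below $\pi$. Let $Q(\beta)$ be the coefficient of $\theta^2$ in $\pi\beta^2$. If $f$ is the minimal polynomial of $\theta$, then $Q(\beta)=\Tr_{E/k}(\pi\beta^2/f'(\theta))$. So $Q$ is a nondegenerate ternary quadratic form, unimodular outside $T \cup \{v_1\}$.

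The conic $Q=0$ has the point $\beta_v$ for $v \in T$, and has good reduction outside $T \cup \{v_1\}$. By Hilbert reciprocity it has a point at $v_1$ too, so it is isomorphic to $\PP^1_k$. By weak approximation, it has a $k$-point $\beta$ projectively close to $\beta_v$ for $v \in T-S$. Write $\pi\beta^2=a-b\theta$. Then $x=(a:b)$ lies in every $\Omega_v$. At each $v \notin T \cup \{v_1\}$ we may scale $\beta$ to be primitive, so $x$ is admissible there by \eqref{E:primitive}.
\end{proof}

\begin{lemma}
\label{L:pair}
Consider a marked line consisting of a point $P$ of degree $2$ and weight $e$, and the point $\infty$ with weight $n$. Suppose that $e=2$ or $(e,n)=(3,2)$, and that $\Char k \nmid 2e$. Then its defect is at most~$2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Dirichlet}, there is a prime element $\pi$ of $\calO_T[\theta]$, close to $x_v-\theta$ for $v \in T-S$, that lies above a place $v_1$ split in $E$. Write $\pi\beta^e=a(\beta)-b(\beta)\theta$, where $a$ and $b$ are binary forms of degree $e$ in the coordinates of $\beta \in E$. They define a morphism $\lambda=(a:b) \colon \PP^1 \to \PP^1$, and $\lambda$ sends the class of $\beta=1$ into every $\Omega_v$. With a bar denoting conjugation,
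\[
	b(\beta) = (\pi\beta^e-\bar{\pi}\bar{\beta}^e)/(\bar{\theta}-\theta).
\]
So $b$ is separable, and it is nonzero modulo each $v \notin T \cup \{v_1\}$.

Mark the zeros of $b$ on the source of $\lambda$ with weight $n$. This marked line has defect at most~$1$. For $e=2$, this is Lemma~\ref{L:two}. For $e=3$ and $\beta \in E^\times$, the valuations of $\pi\beta^3$ at the two places above $v_1$ differ modulo~$3$, so $\pi\beta^3 \notin k$. Thus the cubic form $b$ is irreducible, and Lemma~\ref{L:cubic} applies.

Take $T' \supseteq T \cup \{v_1\}$ large enough for the new marked line, and so large that $b$ is a $T'$-unit times the product of the forms chosen for its points. We impose the following nonempty open conditions on $\beta$. For $v \in T-S$, require $\lambda(\beta) \in \Omega_v$. At $v_1$, require nothing. At the other places of $T'-T$, require $b(\beta)$ to be a unit when $\beta$ is scaled to be primitive. This is possible because the projective line over the residue field has at least four points.

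We obtain $\beta$ satisfying these conditions and admissible outside $T' \cup \{v_2\}$, for some place $v_2$. Let $v \notin T \cup \{v_1,v_2\}$, and scale $\beta$ to be primitive at $v$. Then $n \mid v(b(\beta))$. Together with \eqref{E:primitive}, this shows that $\lambda(\beta)$ is admissible at $v$.
\end{proof}

Now let $\calX$ be as in Theorem~\ref{T:main}. By Proposition~\ref{P:reduction}, it suffices to bound the defect of its marked line. In case~(i) of Lemma~\ref{L:list}, the defect is at most~$1$ by Lemma~\ref{L:two}. This case includes all curves with $g<3/4$ or $\Char k=2$.

In case~(ii), conjugate points have equal weights, and there are three possibilities.
\begin{itemize}
\item The three points are rational. One of them has weight~$2$, so Proposition~\ref{P:Goldbach} applies.
\item Two points are conjugate and the third is rational. Either the pair has weight~$2$, or it has weight~$3$ and the third point has weight~$2$. So Lemma~\ref{L:pair} applies.
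\item The three points are conjugate. They have weight~$2$, so Lemma~\ref{L:cubic} applies.
\end{itemize}
In each case the defect is at most~$2$. \qed

\section{Quadratic patterns of primes}

In this section $k$ is a number field of degree $d$, with ring of integers $\fo$. We extend Proposition~\ref{P:Goldbach} to any number of points.

\begin{proposition}
\label{P:patterns}
Let $m \ge 2$, and let $c_1,\ldots,c_m \in \fo$ be distinct. The marked line with weight $2$ at $\infty$ and weight $\infty$ at $c_1,\ldots,c_m$ has defect at most $m$.
\end{proposition}

Fix a $\Z$-basis of $\fo$, and let $[N]$ be the set of elements whose coordinates are at most $N$ in absolute value. Let $G := \fo/N'\fo$, for an integer $N' \asymp N^2$. The symbol $\EE$ denotes an average, and a \defi{bounded} function is one with values in $[-1,1]$. Put $\Delta_wf(z) := f(z)f(z+w)$.

For independent random elements $\xi_1,\ldots,\xi_t$ of $G$, with independent copies $\xi_j'$, the \defi{box norm} of $f \colon G \to \R$ is given by
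\[
	\|f\|_{\xi_1,\ldots,\xi_t}^{2^t} := \EE_{z \in G}\, \EE\, \Delta_{\xi_1-\xi_1'} \cdots \Delta_{\xi_t-\xi_t'} f(z) \ge 0.
\]
For $t=0$ we use $|\EE f|$. If all $\xi_j$ are uniform, this is the Gowers norm $\|f\|_{U^t}$. Applying the Cauchy--Schwarz inequality $t$ times gives
\begin{equation}
\label{E:GCS}
	\Bigl| \EE_z\, \EE\, f(z+\xi_1+\cdots+\xi_t) \prod_{j=1}^t b_j \Bigr| \le \|f\|_{\xi_1,\ldots,\xi_t}
\end{equation}
whenever each $b_j$ is a bounded function of $z$ and of the random variables other than the $j$th. A subscript $a \in \fo$ stands for the random element $au$, with $u$ uniform in $[N]$.

For $X,Y \in [0,1]$, write $X \lesssim Y$ if $X \ll (\log N)^{O(1)}Y^c$ for a constant $c \in (0,1]$. This relation is transitive, and by Jensen's inequality it may be averaged.

The next lemma is a concatenation estimate. The duplication step in its proof is that of Kuca \cite{Kuc} and of Kravitz, Kuca, and Leng \cite{KKL}.

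\begin{lemma}
\label{L:concatenation}
Fix nonconstant affine-linear forms $\ell_1,\ldots,\ell_t$ in $r$ variables over $\fo$, with $t \ge 1$. There is an $s$ such that every bounded $f$ on $G$ satisfies
\[
	J_t(f) := \EE_{h \in [2N]^r} \|f\|_{\ell_1(h),\ldots,\ell_t(h)}^{2^t} \lesssim \|f\|_{U^s}.
\]
\end{lemma}

\begin{proof}
Put $w_j := \ell_j(h)(u_j-u_j')$, with $u_j,u_j'$ uniform in $[N]$. Then $J_t(f)=\EE_z f(z)F(z)$, where
\[
	F(z) := \EE_{h,u,u'} \prod_{0 \ne \omega \in \{0,1\}^t} f(z+\omega_1w_1+\cdots+\omega_tw_t).
\]
So $J_t(f)^2 \le \EE_z F(z)^2$. Expand the square, marking the second set of variables with tildes, and translate $z$ by $\sum_{j<t} (\ell_j(h)u_j'+\ell_j(\tilde{h})\tilde{u}_j')$. A factor with $\omega_j=1$ for some $j<t$ becomes independent of $u_j'$, or of $\tilde{u}_j'$ if it comes from the second copy. The two remaining factors form a translate of $\Delta_wf$, where $w=\tilde{w}_t-w_t$. By \eqref{E:GCS},
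\begin{equation}
\label{E:doubled}
	J_t(f)^2 \le \EE_{h,\tilde{h}}\, \EE_w \|\Delta_wf\|_{\ell_1(h),\ldots,\ell_{t-1}(h),\,\ell_1(\tilde{h}),\ldots,\ell_{t-1}(\tilde{h})}.
\end{equation}

We next replace $w$ by a uniform element of $G$. Let $\nu$ be its distribution for given $h,\tilde{h}$. Each class in $G$ has $O(1)$ lifts of size $O(N^2)$, and $|G| \asymp N^{2d}$. Hence
\[
	|G| \sum_{w \in G} \nu(w)^2 \le |G| \max_w \nu(w) \ll \#\{(u,\tilde{u}) \in [2N]^2 : \ell_t(h)u=\ell_t(\tilde{h})\tilde{u}\}.
\]
The form $\ell_t(h)$ takes each value with probability $O(N^{-d})$. So the average of the right side is $O(N^{-2d})$ times the number of solutions to $x_1x_2=x_3x_4$ in $[O(N)]$.

That number is $O(N^{2d}\log N)$. Indeed, all but $O(N^{2d})$ solutions determine a point $(x_1:x_3)=(x_4:x_2)$ of $\PP^1(k)$, of height $Z \ll N^d$ relative to $k$. Such a point has $O(N^d/Z)$ representatives in $[O(N)]^2$, and there are $O(Z^2)$ points of height at most $Z$ \cite{Sch}. Summing over dyadic ranges of $Z$ gives the bound. By Cauchy--Schwarz, \eqref{E:doubled} therefore holds with $w$ uniform in $G$ and with $\lesssim$ in place of $\le$.

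For $t=1$, this gives $J_1(f) \lesssim \EE_w(\EE\Delta_wf)^2 = \|f\|_{U^2}^4$. For $t>1$, suppose that the lemma holds for $\ell_1,\ldots,\ell_{t-1}$ with the value $s$. Applying it twice, we obtain
\begin{align*}
	J_t(f) &\lesssim \EE_{w \in G}\, \EE_{\tilde{h},\tilde{u},\tilde{u}'}\, J_{t-1}(\Delta_{\tilde{w}_1} \cdots \Delta_{\tilde{w}_{t-1}} \Delta_wf) \\
	&\lesssim \EE_{w \in G}\, \EE_{\tilde{h},\tilde{u},\tilde{u}'}\, \|\Delta_{\tilde{w}_1} \cdots \Delta_{\tilde{w}_{t-1}} \Delta_wf\|_{U^s}^{2^s} \\
	&= \EE_{z_0,\ldots,z_s \in G}\, J_{t-1}(\Delta_{z_0} \cdots \Delta_{z_s}f)
	\ \lesssim\ \|f\|_{U^{2s+1}}. \qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{L:PET}
Fix $q_i(y)=\alpha_iy^2+\beta_iy \in \fo[y]$ for $1 \le i \le m$, where $m \ge 2$ and the $\alpha_i$ are distinct. There is an $s$ such that all bounded $f_1,\ldots,f_m$ on $G$ satisfy
\[
	\Bigl| \EE_{z \in G}\, \EE_{y \in [N]} \prod_{i=1}^m f_i(z+q_i(y)) \Bigr| \lesssim \min_i \|f_i\|_{U^s}.
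\]
\end{lemma}

\begin{proof}
By symmetry it suffices to bound the left side in terms of $f_1$. We use Bergelson's induction \cite{Ber}. Consider expressions
\begin{equation}
\label{E:state}
	\EE_{h \in [2N]^r} \Bigl| \EE_z\, \EE_{y \in [N]}\ \vartheta_h(y) \prod_j g_{j,h}\bigl(z+\alpha_jy^2+\ell_j(h)y\bigr) \Bigr|
\end{equation}
of the following kind. All functions are bounded, $\vartheta_h$ is supported on $[N]$, and $g_{1,h}=f_1$. The $\ell_j$ are affine-linear over $\fo$, and the pairs $(\alpha_j,\textup{linear part of } \ell_j)$ are distinct. Our average is of this kind, with $r=0$. Group the indices into classes according to the value of $\alpha_j$.

Choose $j_0$ outside the class of~$1$. After translating $z$, we may assume that $\alpha_{j_0}=0$ and $\ell_{j_0}=0$. Apply Cauchy--Schwarz in $h$ and $z$ to remove $g_{j_0,h}$, and call the two copies of the inner variable $y$ and $y+h_{r+1}$. For each other index in the class of $j_0$, the two copies of its factor merge into one bounded function of $z+\ell_j(h)y$. Each index outside that class yields two indices, with data $(\alpha_j,\ell_j)$ and $(\alpha_j,\ell_j+2\alpha_jh_{r+1})$, and the first of these keeps its function.

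So the square of \eqref{E:state} is at most a constant times another expression of the same kind. The class of $j_0$ has lost an element, and no class has been created. Emptying the classes one at a time, we reach an expression with only the class of~$1$. After one more translation of $z$ and a renumbering, it reads
\[
	\EE_h \Bigl| \EE_z\, \EE_{y \in [N]}\ \vartheta_h(y) f_1(z) \prod_{j=1}^t g'_{j,h}(z+\ell_j(h)y) \Bigr|,
\]
where $t \ge 1$ and every $\ell_j$ is nonconstant.

Take $u_0$ uniform in $G$ and $u_1,\ldots,u_t$ uniform in $[N]$. Replace $y$ by $y-u_1-\cdots-u_t$, and replace $z$ by $z+u_0+\sum_{j \ge 1} \ell_j(h)u_j$. Now $y$ ranges over $[(t+1)N]$, which costs a constant factor. The factor $\vartheta_h$ is independent of $u_0$, and the factor $g'_{j,h}$ is independent of $u_j$. By \eqref{E:GCS}, the expression is $\lesssim \EE_{w \in G} J_t(\Delta_wf_1)$. Lemma~\ref{L:concatenation} finishes the proof.
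\end{proof}

The arithmetic input is a theorem of Kai. For a fixed nonzero ideal $\fa \subseteq \fo$ and $\alpha \in \fa$, put $\Lambda^\fa(\alpha) := \log\Nm\fp$ if $\alpha\fa^{-1}$ is a positive power of a prime $\fp$, and $\Lambda^\fa(\alpha):=0$ otherwise. Given a large $Y$, let $\Pi$ be the product of the rational primes below $\exp((\log Y)^{1/10})$. The \defi{Cram\'er model} $\Lambda^\fa_\sharp(\alpha)$ is $(\operatorname{Res}_{s=1}\zeta_k(s))^{-1} \prod_{\fp \mid \Pi} (1-1/\Nm\fp)^{-1}$ if $\alpha\fa^{-1}$ is prime to $\Pi$, and is $0$ otherwise. Let $\fa_{\le Y}$ be the ball of radius $Y$ in $\fa$ for a fixed norm on $k \otimes \R$. Kai proves that for all $s$ and $A$, the normalized Gowers norm on this ball satisfies
\begin{equation}
\label{E:Kai}
	\|\Lambda^\fa-\Lambda^\fa_\sharp\|_{U^s(\fa_{\le Y})} \ll (\log Y)^{-A}.
\end{equation}
See \cite[Theorem~2.2]{Kai2}; we use the version for arbitrary ideals, in which the body of that paper is written.

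\begin{proof}[Proof of Proposition~\ref{P:patterns}]
Let $T$ contain all primes of norm at most $m$, and at least one finite prime. For each finite $v \in T$, choose $x_v \in k_v-\{c_1,\ldots,c_m\}$, with $x_v \in \Omega_v$ if $v \notin S$. Choose a nonzero $y_0 \in \fo$ such that every $x_vy_0^2$ is integral, and choose $a_0 \in \fo$ close to every $x_vy_0^2$. Put $b_i := a_0-c_iy_0^2$, and let $\fa_i$ be the part of the ideal $b_i\fo$ supported on $T$. Let $M \in \fo$ be divisible by high powers of the finite primes of $T$, and by no other prime.

For all $z,y \in \fo$, the point $x := (a_0+Mz)/(y_0+My)^2$ then lies in every $\Omega_v$. Moreover,
\[
	(a_0+Mz)-c_i(y_0+My)^2 = b_i+M(z+q_i(y)), \qquad q_i(y) := -c_i(My^2+2y_0y),
\]
and the part of this element supported on $T$ is $\fa_i$. Suppose that $\Lambda^{\fa_i}$ is nonzero on it for every $i$. Then these $m$ elements are units outside $T$ and $m$ further primes, and $x$ is admissible at all remaining places. So it suffices to find such $z$ and $y$.

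Choose an integer $D$ such that $q_i([N]) \subseteq [DN^2]$ for all $i$ and $N$. Take $N'=10DN^2$ and $Y=2DN^2$. For $z \in [Y]$, put
\[
	f_i(z) := \Lambda^{\fa_i}(b_i+Mz), \qquad f_i^\sharp(z) := \Lambda^{\fa_i}_\sharp(b_i+Mz),
\]
and extend by zero to $G$. These functions are at most $(\log N)^{O(1)}$. By the choice of $N'$, cubes and patterns $(z+q_i(y))_i$ that lie in $[Y]$ modulo $N'$ lift to cubes and patterns in $\fo$.

Apply \eqref{E:Kai} for the norm that sends $\alpha$ to the largest absolute value of a coordinate of $\alpha/M$. Translating the ball by $b_i$ changes a proportion $O(1/Y)$ of its points, which is negligible. Restricting to the coset $b_i+M\fo$ costs at most a constant factor for $s \ge 2$, because the indicator function of the coset is an average of linear phases. Hence $\|f_i-f_i^\sharp\|_{U^s} \ll (\log N)^{-A}$ for all $s$ and $A$. Replacing one factor at a time and using Lemma~\ref{L:PET}, we obtain
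\[
	\EE_{z,y} \prod_i f_i(z+q_i(y)) = \EE_{z,y} \prod_i f_i^\sharp(z+q_i(y)) + o(1).
\]

Fix $y \in [N]$, and restrict $z$ to $[DN^2]$. The product on the right is nonzero exactly when $z$ avoids at most $m$ given residue classes modulo each prime $\fp \mid \Pi$ outside $T$. These primes have $\Nm\fp>m$. By the fundamental lemma of the sieve \cite[Chapter~2]{HR}, the proportion of such $z$ is $\gg \prod_{\fp \mid \Pi,\, \fp \notin T} (1-m/\Nm\fp)$, uniformly in $y$. So the average on the right is
\[
	\gg \prod_{\fp \mid \Pi,\ \fp \notin T} \Bigl(1-\frac{m}{\Nm\fp}\Bigr)\Bigl(1-\frac{1}{\Nm\fp}\Bigr)^{-m} \gg 1.
\]
Thus the average on the left is positive for large $N$.
\end{proof}

\section{Proof of Theorem~\ref{T:split}}

(a)
Let $n$ be the number of special points, so that $4g=2\sum\delta_P \ge n$. By Proposition~\ref{P:reduction}, it suffices to bound the defect. If $n \le 2$, then Lemma~\ref{L:two} gives the bound $1 \le \lfloor 4g \rfloor-1$. Now suppose that $n \ge 3$.

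If some point has weight~$2$, move it to $\infty$, and scale so that the others lie in $\fo$. Proposition~\ref{P:patterns} gives the bound $n-1 \le \lfloor 4g \rfloor-1$.

If no point has weight~$2$, then every $\delta_P$ is at least $2/3$, so $4g \ge 4n/3 \ge n+1$. Mark one more rational point with weight~$2$. Proposition~\ref{P:patterns} gives the bound $n \le \lfloor 4g \rfloor-1$.

\medskip

(b)
Choose distinct $c_1,\ldots,c_n \in \calO$. Choose $T$ such that $\calO_T$ is a principal ideal domain in which $2$ and the differences $c_i-c_j$ are units.

Take a graph in which every vertex lies on exactly one edge, and whose vertices are divided into sets $\Pi_1,\ldots,\Pi_n$ with $n-1$ edges between any two of the sets. Using Lemma~\ref{L:Dirichlet} for one vertex at a time, realize the vertices as nonassociate prime elements of $\calO_T$ as follows. Each new element is a square in $k_v$ for all $v \in T$, and it is a nonsquare modulo an earlier element exactly when the two are adjacent. Hilbert reciprocity then shows the following, for every vertex $\pi$:
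\begin{itemize}
\item every unit of $\calO_T$ is a square modulo $\pi$;
\item another vertex is a nonsquare modulo $\pi$ if and only if it is adjacent to $\pi$.
\end{itemize}

Put $\ell_i := a-c_ib$. Let $D_i$ be the divisor on $\PP^1_\calO$ that is the sum of $\ell_i=0$ and the fibers above the primes in $\Pi_i$. Let $\calX$ be the fiber product over $\PP^1_\calO$ of the square root stacks of the $D_i$. It is proper and split, of genus $n/4$. For $v \notin S$, a point $(a:b)$ with $\min(v(a),v(b))=0$ lifts to $\calX(\calO_v)$ if and only if
\begin{equation}
\label{E:parity}
	\textup{for each $i$ with $\ell_i \ne 0$, the valuation $v(\ell_i)$ is odd exactly when $v \in \Pi_i$.}
\end{equation}
The point $(c_i+\pi:1)$ satisfies this at $\pi \in \Pi_i$, and $(1:0)$ gives a local point at every other place. So $\calX$ is locally soluble.

Suppose that $\rho(\calX) \le n-2$. Then there are coprime $a,b \in \calO_T$ and a set $\Sigma$ of exactly $n-2$ primes outside $T$ such that \eqref{E:parity} holds outside $T \cup \Sigma$. A prime outside $T$ divides at most one of the $\ell_i$. So there are two indices $j,j'$ such that no prime of $\Sigma$ divides $\ell_j\ell_{j'}$. Since $\Sigma$ is nonempty, this product is nonzero. By \eqref{E:parity}, up to units and squares it is the product of the elements of $(\Pi_j \cup \Pi_{j'})-\Sigma$.

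Let $i$ be a third index. One of the $n-1$ disjoint edges between $\Pi_i$ and $\Pi_j$ avoids $\Sigma$. Let $\pi$ be its endpoint in $\Pi_i$. The two properties above show that $\ell_j\ell_{j'}$ is a nonsquare modulo $\pi$. But $\pi \mid \ell_i$ by \eqref{E:parity}, so
\[
	\ell_j\ell_{j'} \equiv (c_i-c_j)(c_i-c_{j'})\,b^2 \pmod{\pi},
\]
which is a square modulo $\pi$. This contradiction proves that $\rho(\calX) \ge n-1$. \qed

\begin{remark}
\label{R:Schinzel}
For $k=\Q$, Schinzel's hypothesis~H would extend Theorem~\ref{T:split}(a) to all curves with $C \simeq \PP^1$. Move a rational special point to $\infty$ if there is one. Fix a suitable $T$-unit $b$, and let $a$ run through an arithmetic progression on which $(a:b)$ lies in every $\Omega_v$. After division by constants supported on $T$, the forms $F_P(a,b)$ with $P \ne \infty$ become irreducible polynomials whose product has no fixed prime divisor. There are at most $\lfloor 4g \rfloor-1$ of them, and hypothesis~H makes them simultaneously prime. We do not know an unconditional proof of this bound for all nonsplit curves.
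\end{remark}

\begin{thebibliography}{MTW24}

\bibitem[BSS20]{BSS} L.~Bary-Soroker and T.~M.~Schlank, \emph{Sieves and the minimal ramification problem}, J.\ Inst.\ Math.\ Jussieu \textbf{19} (2020), 919--945.

\bibitem[Ber87]{Ber} V.~Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam.\ Systems \textbf{7} (1987), 337--349.

\bibitem[BP22]{BP} M.~Bhargava and B.~Poonen, \emph{The local-global principle for integral points on stacky curves}, J.\ Algebraic Geom.\ \textbf{31} (2022), 773--782. Numbering as in arXiv:2006.00167.

\bibitem[BL08]{BL} D.~Byeon and S.~Lee, \emph{Divisibility of class numbers of imaginary quadratic fields whose discriminant has only two prime factors}, Proc.\ Japan Acad.\ Ser.\ A \textbf{84} (2008), 8--10.

\bibitem[Chr20]{Chr} A.~Christensen, \emph{A topology on points on stacks}, Ph.D.\ thesis, Massachusetts Institute of Technology, 2020.

\bibitem[Dah08]{Dah} S.~R.~Dahmen, \emph{Classical and modular methods applied to Diophantine equations}, Ph.D.\ thesis, Utrecht University, 2008.

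\bibitem[DG95]{DG} H.~Darmon and A.~Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull.\ London Math.\ Soc.\ \textbf{27} (1995), 513--543.

\bibitem[D+25]{DKK} J.~Duque-Rosero, C.~Keyes, A.~Kobin, M.~Roy, S.~Sankar, and Y.~Wang, \emph{The integral Hasse principle for stacky curves associated to a family of generalized Fermat equations}, arXiv:2509.13248.

\bibitem[HR74]{HR} H.~Halberstam and H.-E.~Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem[Kai22]{Kai1} W.~Kai, \emph{Notes on Mitsui's Prime Number Theorem with Siegel zeros}, arXiv:2209.11816.

\bibitem[Kai23]{Kai2} W.~Kai, \emph{Linear patterns of prime elements in number fields}, arXiv:2306.16983, version of 2026.

\bibitem[KKL24]{KKL} N.~Kravitz, B.~Kuca, and J.~Leng, \emph{Quantitative concatenation for polynomial box norms}, arXiv:2407.08636.

\bibitem[Kuc23]{Kuc} B.~Kuca, \emph{Multidimensional polynomial patterns over finite fields: bounds, counting estimates and Gowers norm control}, arXiv:2304.10793.

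\bibitem[MTW24]{MTW} L.~Matthiesen, J.~Ter\"av\"ainen, and M.~Wang, \emph{Quantitative asymptotics for polynomial patterns in the primes}, arXiv:2405.12190.

\bibitem[Mit56]{Mit} T.~Mitsui, \emph{Generalized prime number theorem}, Jap.\ J.\ Math.\ \textbf{26} (1956), 1--42.

\bibitem[Oes84]{Oes} J.~Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent.\ Math.\ \textbf{78} (1984), 13--88.

\bibitem[Ols16]{Ols} M.~Olsson, \emph{Algebraic spaces and stacks}, Amer.\ Math.\ Soc.\ Colloq.\ Publ.\ \textbf{62}, 2016.

\bibitem[Ros02]{Ros} M.~Rosen, \emph{Number theory in function fields}, Grad.\ Texts in Math.\ \textbf{210}, Springer, 2002.

\bibitem[San22]{San} T.~Santens, \emph{The Brauer--Manin obstruction for stacky curves}, arXiv:2210.17184.

\bibitem[Sch79]{Sch} S.~H.~Schanuel, \emph{Heights in number fields}, Bull.\ Soc.\ Math.\ France \textbf{107} (1979), 433--449.

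\bibitem[TZ18]{TZ} T.~Tao and T.~Ziegler, \emph{Polynomial patterns in the primes}, Forum Math.\ Pi \textbf{6} (2018), e1.

\bibitem[VZB22]{VZB} J.~Voight and D.~Zureick-Brown, \emph{The canonical ring of a stacky curve}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{277} (2022), no.~1362.

\bibitem[WL22]{WL} H.~Wu and C.~Lv, \emph{Genus one half stacky curves violating the local-global principle}, arXiv:2203.05810.

\end{thebibliography}

\end{document}
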